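\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\DeclareMathOperator{\Spf}{Spf}
\def\bC{\mathbf{C}}
\def\bQ{\mathbf{Q}}
\def\bZ{\mathbf{Z}}
\def\bP{\mathbf{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Algebraic points on meromorphic curves:\\ a proof by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Herblot extended the Schneider--Lang theorem to holomorphic maps from a complex or $p$-adic affine curve to a projective variety, and to algebraic points of arbitrary degrees. Her proof uses the slopes method of Arakelov geometry. We give a short proof of the same theorem, with the same hypotheses and the same constant, by means of a single auxiliary polynomial. The polynomial is found by applying Dirichlet's box principle once, to Taylor coefficients reduced modulo a large lattice of~$\bC$.
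\end{abstract}

\section*{Introduction}

Consider finitely many meromorphic functions of finite order on~$\bC$, two of which are algebraically independent, and suppose that the ring they generate over a number field~$K$ is closed under differentiation. By the Schneider--Lang theorem \citep[Chapter~III]{lang}, only finitely many points are sent into~$K$ by all of these functions.

In the geometric version of \citet{herblot}, the functions become a holomorphic map from an affine curve to a projective variety, and the points become formal curves parameterized by this map. The growth condition is then called \emph{uniformization of order at most~$\rho$}. The differential equation is replaced by \emph{$\alpha$-arithmeticity}. Roughly, this says that when an integral section vanishes to order exactly~$k$ along the formal curve, its leading coefficient has a denominator no larger than $k!^{\alpha}$, up to exponential factors. Both notions are recalled below. The purpose of this article is to give a simpler proof of her main result \citep[Theorem~6.1]{herblot}, which is Theorem~\ref{main} here.

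\begin{theo*}[Herblot]
In a projective variety $X$ over~$\bQ$, consider smooth formal curves $\widehat V_1,\dots,\widehat V_m$ based at closed points of degrees $d_1,\dots,d_m$. Suppose that $\widehat V_j$ is $\alpha_j$-arithmetic for each~$j$, and that the family has a uniformization of order at most~$\rho$ at one place of~$\bQ$, finite or not. If the Zariski closure of their union has dimension $r>1$, then
\[\sum_{j=1}^m\frac1{\alpha_jd_j}\le\frac r{r-1}\,\rho.\]
Otherwise $r=1$ and every $\widehat V_j$ is algebraic.
\end{theo*}

Among the earlier results of this kind are those of \citet{bertrand75} on a punctured projective line, of \citet{bertrand77} for points of varying degree, and of \citet{wakabayashi} on a punctured compact Riemann surface. Over~$\bC$, \citet{gasbarri} obtained an inequality of the same shape on parabolic Riemann surfaces. His argument rests on the slopes method \citep{bost}. So does Herblot's, which is the only previous proof of the full statement known to us.

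\bigskip

We return to the classical scheme of Gel'fond, Schneider and Lang, as described in \citep[\S4]{waldschmidt26}: an auxiliary polynomial, a Liouville inequality and a Schwarz lemma. The obstacle is that $\alpha$-arithmeticity bounds only the \emph{first non-zero} Taylor coefficient of a section. It does not bound the coefficients of the linear system to which one would apply Siegel's lemma.

We get around this as follows. The hypothesis places the complex modulus of a first non-zero coefficient in an interval $[Q^{-1},Q]$. The plane can be coloured periodically with $16Q^4$ colours so that the distance between two points of the same colour never lies in this interval. If the initial Taylor coefficients of two polynomials have the same colours, they are therefore equal, because there can be no first index at which they differ. The box principle provides two such polynomials, and we take their difference.

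The proof thus needs no slopes inequality and no Hilbert--Samuel theorem, arithmetic or geometric. There is also no filtration with different speeds to construct, refine by Galois conjugation and sum over. We impose one order of vanishing at all the points, and estimate one number from above and from below.

Several ideas are borrowed. The use of the box principle with bounds on leading coefficients, in place of slopes, is the ``dynamic box principle'' of \citet[Lemma~1]{pz}, as developed by \citet[Appendix~B]{cdt}; see also \citep[\S3]{guo}. There one counts the possible values of each coefficient given the preceding ones. Our periodic colouring is a variant which does this in one step. Making coefficients small by the box principle, and then zero by Liouville's inequality, is a classical device; see the survey \citep{waldschmidt09}. In the Schwarz lemma we keep Herblot's idea of applying the maximum principle on a domain $\{|g|\ge\varepsilon\}$, where $g$ is a rational function with weighted poles. We shorten that step by selecting the point of evaluation after the polynomial has been found. Then the pole orders of~$g$ need not be prescribed exactly, and no Cauchy estimate is required.

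Section~\ref{arith} recalls the arithmetic hypothesis and derives the Liouville inequality. Section~\ref{unif} recalls the analytic hypothesis and proves the Schwarz lemma. Section~\ref{proof} constructs the auxiliary polynomial and concludes. No result of \citep{herblot} is assumed.

\bigskip

We fix some notation. For a place $p\le\infty$ of~$\bQ$, the field $\bC_p$ is the completed algebraic closure of~$\bQ_p$ with its usual absolute value, so that $\bC_\infty=\bC$. The places~$v$ of a number field~$K$ are its maximal ideals and its $[K:\bQ]$ complex embeddings. Their absolute values are normalized so that, for $c\in K^\times$,
\begin{equation}\label{product}
\sum_{v\mid p}\log|c|_v=\sum_{\sigma:K\hookrightarrow\bC_p}\log|\sigma(c)|,
\qquad \sum_v\log|c|_v=0 .
\end{equation}
A \emph{form} is a homogeneous polynomial $P\in\bZ[Z_0,\dots,Z_r]$ of degree $D\ge1$. If $P\neq0$, we write $h(P)\ge0$ for the logarithm of the largest modulus of its coefficients. The letter~$C$ denotes positive constants which may change from line to line. They never depend on~$P$, on~$D$, on orders of vanishing, or on the parameters $n$ and~$R$ introduced below. We set $0\log0=0$ and $1/0=+\infty$.

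\section{$\alpha$-arithmetic formal subschemes}\label{arith}

Throughout, $X$ is a projective variety over~$\bQ$ and $L$ is an ample line bundle on~$X$.

\subsection{Evaluation morphisms}\label{evaluation}

Let $x$ be a closed point of~$X$ of degree $d=[\bQ(x):\bQ]$. Let $\widehat V$ be a smooth formal curve at~$x$, that is, a formal subscheme $\widehat V\simeq\Spf\bQ(x)[[t]]$ of~$\widehat X_x$. After choosing a generator~$\ell$ of~$L$ near~$x$, we can expand every $s\in\Gamma(X,L^D)$ as
\[s_{|\widehat V}=\Big(\sum_{k\ge0}c_k(s)\,t^k\Big)\ell^D,\qquad c_k(s)\in\bQ(x).\]
Fix a finite Galois extension $K$ of~$\bQ$ containing $\bQ(x)$, and extend the maps~$c_k$ to $\Gamma(X_K,L^D)$ by $K$-linearity. The \emph{evaluation morphism} $\varphi^k_D$ is defined on the subspace $c_0=\dots=c_{k-1}=0$ by
\[\varphi^k_D(s)=c_k(s)\,dt^{\otimes k}\otimes\ell(x)^{\otimes D}.\]

A projective model of $(X_K,L)$ over the integers of~$K$, together with Hermitian metrics, gives norms on the source and the target at every place~$v$. On sections, these are the lattice norms at finite places and the supremum norms at Archimedean places. We use only the following evident properties.
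\begin{itemize}
\item The norms on sections are submultiplicative, and ultrametric if $v$ is finite. A given section has norm at most~$1$ for almost all~$v$.
\item We have $\|\varphi^k_D(s)\|_v=|c_k(s)|_v\,\|dt\|_v^k\,\|\ell(x)\|_v^D$, and $\|dt\|_v=\|\ell(x)\|_v=1$ for almost all~$v$.
\end{itemize}
Let $h_v(\varphi^k_D)$ be the logarithm of the operator norm of $\varphi^k_D$ at~$v$. The next definition is that of \citep[\S2.3 and \S4]{herblot}.

\begin{definition}
Let $\alpha\ge0$. The curve $\widehat V$ is \emph{$\alpha$-arithmetic} if, for every place~$v$, every finite set~$S$ of places and every $\overline\alpha>\alpha$, there are constants $C_v$ and $C_{S,\overline\alpha}$ such that, for all $k$ and~$D$,
\begin{align}
h_v(\varphi^k_D)&\le C_v(k+D),\label{local}\\
\frac1{[K:\bQ]}\sum_{v\notin S}h_v(\varphi^k_D)&\le\overline\alpha\,k\log k+C_{S,\overline\alpha}(k+D).\label{global}
\end{align}
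\end{definition}

\subsection{A Liouville inequality}

Fix $s_0,\dots,s_r\in\Gamma(X,L)$. For a form~$P$, write $c_k(P)=c_k(P(s_0,\dots,s_r))$.

\begin{lemma}\label{liouville}
Suppose that $\widehat V$ is $\alpha$-arithmetic. Fix $a>\alpha d$, a place $p\le\infty$ and an embedding $\iota:\bQ(x)\hookrightarrow\bC_p$. If $P$ is a form of degree~$D$ and $c=c_k(P)$ is its first non-zero coefficient along~$\widehat V$, then
\[-a\,k\log k-C\big(k+D+h(P)\big)\le\log|\iota(c)|\le C\big(k+D+h(P)\big).\]
\end{lemma}

\begin{proof}
Put $B=k+D+h(P)$. The section $P(s_0,\dots,s_r)$ belongs to the domain of~$\varphi^k_D$. Its norm is at most $\max_i\|s_i\|_v^D$ if $v$ is finite, and at most $e^{h(P)}(\sum_i\|s_i\|_v)^D$ otherwise. Hence
\[\log|c|_v\le h_v(\varphi^k_D)+C'_vB,\]
with constants $C'_v\ge0$ which are zero for almost all~$v$. Every embedding $\iota':\bQ(x)\hookrightarrow\bC_p$ extends to~$K$, so \eqref{local} gives $\log|\iota'(c)|\le CB$ for each of them. This proves the upper bound.

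Now apply \eqref{product}, and then \eqref{global} with $S=\{v\mid p\}$ and $\overline\alpha=a/d$:
\[\frac1d\sum_{\iota'}\log|\iota'(c)|=-\frac1{[K:\bQ]}\sum_{v\nmid p}\log|c|_v\ge-\frac ad\,k\log k-CB.\]
The lower bound follows on multiplying by~$d$ and using the upper bound for the terms $\iota'\ne\iota$.
\end{proof}

\section{Uniformization and order of growth}\label{unif}

\subsection{Uniformization of finite order}

Let $\widehat V_1,\dots,\widehat V_m$ be smooth formal curves at closed points $x_1,\dots,x_m$ of~$X$. We write $t_j$, $\ell_j$ and $c_{j,k}$ for the objects attached to~$\widehat V_j$ in Paragraph~\ref{evaluation}. Fix a place $p_0\le\infty$, and give $L$ a metric over~$\bC_{p_0}$. As usual the metric is continuous if $p_0=\infty$, and within a bounded factor of a model metric otherwise. In particular, global sections of~$L$ have bounded norm. For finite~$p_0$, ``holomorphic'' means rigid analytic. The next definition is that of \citep[\S5]{herblot}.

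\begin{definition}\label{def unif}
A \emph{uniformization of order at most~$\rho$} of $(\widehat V_1,\dots,\widehat V_m)$ at~$p_0$ consists of a smooth connected projective curve~$M$ over~$\bC_{p_0}$, a non-empty finite set $T\subset M$, distinct points $w_1,\dots,w_m\in M\setminus T$ and a holomorphic map $\Theta:M\setminus T\to X(\bC_{p_0})$, subject to two conditions.
\begin{enumerate}
\item The point $\Theta(w_j)$ lies above~$x_j$, and so defines an embedding $\sigma_j:\bQ(x_j)\hookrightarrow\bC_{p_0}$. The germ of~$\Theta$ at~$w_j$ parameterizes $\widehat V_j\otimes_{\sigma_j}\bC_{p_0}$.
\item There are numbers $\rho_\tau\ge0$ with $\sum_{\tau\in T}\rho_\tau\le\rho$, and a holomorphic section $\eta\not\equiv0$ of $\Theta^*L^{-1}$, such that
\[\|\eta\|\le C\exp\big(C|u_\tau|^{-\rho_\tau}\big)\]
near each $\tau\in T$. Here $u_\tau$ is a local parameter at~$\tau$.
\end{enumerate}
\end{definition}

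Choose a local parameter $u_j$ at~$w_j$. By the first condition, the germ of~$\Theta$ at~$w_j$ is given by a substitution $t_j=\theta_j(u_j)$, where $\theta_j\in u_j\bC_{p_0}[[u_j]]$ is non-zero.

\subsection{A Schwarz lemma}

We use three standard facts, valid over $\bC$ and over~$\bC_p$. In them, $g$ is a non-constant rational function on~$M$.
\begin{itemize}
\item \emph{Identity theorem.} A non-zero holomorphic section of a line bundle on the connected curve $M\setminus T$ has a non-zero Taylor series at every point.
\item \emph{Continuity of roots.} Every neighbourhood of $g^{-1}(0)$ contains $\{|g|\le\varepsilon\}$ for small $\varepsilon>0$. This follows from the compactness of~$M$ or, for finite~$p_0$, of its Berkovich space \citep[\S3.4]{berkovich}.
\item \emph{Maximum principle.} Let $\varepsilon\in|\bC_{p_0}^\times|$, and let $F$ be holomorphic on the domain $\{|g|\ge\varepsilon\}$, poles of~$g$ included. Then $|F|\le\sup_{|g|=\varepsilon}|F|$ on this domain. For finite~$p_0$, this is \citep[Proposition~B.11]{bcl} for the Weierstrass domain $\{|\lambda/g|\le1\}$, where $|\lambda|=\varepsilon$.
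\end{itemize}

\begin{lemma}\label{schwarz}
Let $f_0,\dots,f_r$ be holomorphic functions on $M\setminus T$ such that $\log|f_i|\le C|u_\tau|^{-\rho_\tau}$ near each $\tau\in T$. Let $\beta_1,\dots,\beta_m>0$ satisfy $\sum_j\beta_j>\sum_\tau\rho_\tau$. Then there are constants $C$ and $R_0\ge1$ with the following property.

Let $P$ be a form of degree~$D$ such that $f=P(f_0,\dots,f_r)$ is not zero, and let $\gamma_ju_j^{n_j}$ be the leading term of~$f$ at~$w_j$. Then there is an index~$j$ such that, for all $R\ge R_0$,
\begin{equation}\label{upper}
\log|\gamma_j|\le-\frac{n_j}{\beta_j}\log R+C(n_j+DR)+h(P).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $q\ge1$ so large that the degree of the divisor
\[\Delta=\sum_j\lfloor q\beta_j\rfloor\,[w_j]-\sum_{\tau\in T}\big(\lfloor q\rho_\tau\rfloor+1\big)[\tau]\]
is at least the genus of~$M$. Riemann's inequality gives a rational function $g\ne0$ with $\operatorname{div}(g)+\Delta\ge0$. It vanishes at each $\tau\in T$ to an order greater than~$q\rho_\tau$, so it is not constant. Its poles are the points~$w_j$ for $j$ in some non-empty set~$J$, and their orders satisfy $1\le b_j\le q\beta_j$.

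Near $\tau\in T$ we have $|g|\le|u_\tau|^{q\rho_\tau}$, and therefore $\log|f_i|\le C|g|^{-1/q}$. The same bound holds near the other zeros of~$g$, where the $f_i$ are bounded. By continuity of roots, there is $R_0\ge1$ such that it holds wherever $0<|g|\le R_0^{-q}$. Since $|f|\le e^{h(P)}(\sum_i|f_i|)^D$, we obtain, for $R\ge R_0$,
\begin{equation}\label{boundary}
\log|f|\le h(P)+CDR\qquad\text{on }\{|g|=R^{-q}\}.
\end{equation}

Choose $j\in J$ for which $n_j/b_j$ is smallest, and put
\[F=f^{b_j}g^{n_j}.\]
For $i\in J$, the order of $F$ at~$w_i$ is $b_jn_i-n_jb_i\ge0$. So $F$ is holomorphic on $M\setminus T$, which contains the domain $\{|g|\ge R^{-q}\}$. This domain contains~$w_j$, and $F(w_j)=\gamma_j^{b_j}\kappa_j^{n_j}$, where $\kappa_j=(u_j^{b_j}g)(w_j)\ne0$. For $R\ge R_0$ in $|\bC_{p_0}^\times|$, the maximum principle and \eqref{boundary} give
\[b_j\log|\gamma_j|+n_j\log|\kappa_j|\le b_j\big(h(P)+CDR\big)-q\,n_j\log R.\]
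Dividing by~$b_j$ and using $q/b_j\ge1/\beta_j$, we get \eqref{upper}. It extends to all $R\ge R_0$ because $|\bC_{p_0}^\times|$ is dense in the positive reals.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Statement}

\begin{theo}[Herblot]\label{main}
For $1\le j\le m$, let $\widehat V_j$ be an $\alpha_j$-arithmetic smooth formal curve at a closed point $x_j\in X$ of degree~$d_j$, where $\alpha_j\ge0$. Suppose that $(\widehat V_1,\dots,\widehat V_m)$ has a uniformization of order at most $\rho\ge0$ at a place $p_0\le\infty$. Write $Y$ for the Zariski closure of $\bigcup_j\widehat V_j$ in~$X$, and $r=\dim Y$. Then either $r=1$, so that every $\widehat V_j$ is algebraic, or $r>1$ and
\begin{equation}\label{goal}
\sum_{j=1}^m\frac1{\alpha_jd_j}\le\frac r{r-1}\,\rho.
\end{equation}
\end{theo}

A formal curve is called algebraic when its Zariski closure has dimension~$1$. So there is nothing to prove if $r=1$, and we assume $r>1$.

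\subsection{Choice of the coordinates}\label{coordinates}

Replacing $L$ by $L^b$ replaces $\varphi^k_D$ by $\varphi^k_{bD}$ and $\eta$ by~$\eta^b$, which preserves the hypotheses. We may thus assume that $L$ is very ample. The homogeneous coordinate ring of an $r$-dimensional component of~$Y$ has transcendence degree $r+1$ over~$\bQ$. Among the homogeneous coordinates we can therefore choose $s_0,\dots,s_r\in\Gamma(X,L)$ such that no non-zero form in $s_0,\dots,s_r$ vanishes identically on~$Y$. As before, we write $c_{j,k}(P)=c_{j,k}(P(s_0,\dots,s_r))$.

The holomorphic functions $f_i=\eta\,\Theta^*s_i$ satisfy $|f_i|\le C\|\eta\|$, so they have the growth required in Lemma~\ref{schwarz}. For a form~$P$ of degree~$D$, the Taylor series of $f=P(f_0,\dots,f_r)$ at~$w_j$ is
\begin{equation}\label{taylor}
f=\psi_j^D\sum_{k\ge0}\sigma_j\big(c_{j,k}(P)\big)\,\theta_j^k,\qquad\text{where }\psi_j=\eta\,\Theta^*\ell_j .
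\end{equation}
The series $\psi_j$ is non-zero by the identity theorem.

Suppose $P\ne0$. By the definition of~$Y$, the section $P(s_0,\dots,s_r)$ is non-zero on some~$\widehat V_j$, so $f\ne0$ by~\eqref{taylor}. By the identity theorem, $f$ then has a leading term $\gamma_ju_j^{n_j}$ at \emph{every}~$w_j$. Hence $P$ has a first non-zero coefficient $c_{j,k_j}(P)$ along every~$\widehat V_j$. The series $\psi_j$ and $\theta_j$ do not depend on~$P$, so comparing leading terms in~\eqref{taylor} gives
\[n_j\ge k_j,\qquad\log|\gamma_j|\ge\log\big|\sigma_j\big(c_{j,k_j}(P)\big)\big|-C(k_j+D).\]
We apply Lemma~\ref{liouville} with $\iota=\sigma_j$. For any fixed numbers $a_j>\alpha_jd_j$, it yields
\begin{equation}\label{lower}
\log|\gamma_j|\ge-a_j\,n_j\log n_j-C\big(n_j+D+h(P)\big)\qquad(1\le j\le m).
\end{equation}

\subsection{The auxiliary polynomial}

\begin{lemma}\label{box}
Let $1/r<\delta<1$. For every sufficiently large integer~$n$, there is a non-zero form~$P$ of degree $D=\lceil n^\delta\rceil$ such that $h(P)\le n$ and
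\[c_{j,k}(P)=0\qquad(1\le j\le m,\quad0\le k<n).\]
\end{lemma}

\begin{proof}
Fix an embedding of each field $\bQ(x_j)$ in~$\bC$, whatever the place $p_0$ is, and regard the $c_{j,k}(P)$ as complex numbers. By Lemma~\ref{liouville} with $p=\infty$, there is an integer $A\ge1$, independent of $n\ge2$, such that $Q=n^{An}$ has the following property. If $P$ has degree~$D$, if $h(P)\le n$, and if its first non-zero coefficient along~$\widehat V_j$ has index $k<n$, then
\begin{equation}\label{annulus}
Q^{-1}\le|c_{j,k}(P)|\le Q.
\end{equation}

Let $\Lambda=2Q\,\bZ[\sqrt{-1}]$, and cut the torus $\bC/\Lambda$ into $16Q^4$ half-open squares of side $1/(2Q)$. The \emph{colour} of a complex number is the square containing its class. The difference~$z$ of two numbers of the same colour is at distance less than $Q^{-1}$ from~$\Lambda$. Hence
\begin{equation}\label{gap}
|z|<Q^{-1}\qquad\text{or}\qquad|z|>2Q-Q^{-1}\ge Q.
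\end{equation}

To each form of degree~$D$ with coefficients in $[0,e^n]$, attach the list of the colours of its $mn$ numbers $c_{j,k}$ with $k<n$. The number of possible lists is
\[(16Q^4)^{mn}\le\exp(Cn^2\log n),\]
while the number of forms is at least
\[\exp\Big(n\binom{D+r}r\Big)\ge\exp\big(n^{1+r\delta}/r!\big).\]
Since $r\delta>1$, two distinct forms have the same list when $n$ is large. Let $P$ be their difference. Then $h(P)\le n$, and every $c_{j,k}(P)$ with $k<n$ satisfies~\eqref{gap}. None of these numbers satisfies~\eqref{annulus}, so none is the first non-zero coefficient along its curve. They are therefore all zero.
\end{proof}

\subsection{End of the proof}

Suppose that \eqref{goal} fails, that is, $(1-1/r)\sum_j1/(\alpha_jd_j)>\rho$. This includes the case where some $\alpha_j$ is zero. Choose $\delta$ with $1/r<\delta<1$ and numbers $a_j>\alpha_jd_j$ such that $(1-\delta)\sum_j1/a_j>\rho$. Then choose $\beta_1,\dots,\beta_m$ such that
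\begin{equation}\label{choice}
0<\beta_j<\frac{1-\delta}{a_j},\qquad\sum_j\beta_j>\rho .
\end{equation}

Let $n$ be large and let $P$ be the form given by Lemma~\ref{box}. By Paragraph~\ref{coordinates}, the function $f=P(f_0,\dots,f_r)$ is not zero. Let $j$ be the index given by Lemma~\ref{schwarz}, and put $N=n_j$. We have $N\ge k_j\ge n$, and so $h(P)\le N$ and $D\le2N^\delta$. Take $R=N^{1-\delta}$. Then $DR\le2N$, and $R\ge R_0$ for large~$n$. Inequalities \eqref{lower} and~\eqref{upper} become
\[-a_j\,N\log N-CN\le\log|\gamma_j|\le-\frac{1-\delta}{\beta_j}\,N\log N+CN.\]
Thus
\[\Big(\frac{1-\delta}{\beta_j}-a_j\Big)\log N\le C.\]
By \eqref{choice}, the factor in parentheses is one of $m$ fixed positive numbers. Since $N\ge n$, this is impossible for large~$n$. Theorem~\ref{main} is proved.\qed

\begin{remark}
The map $\Theta$ need not be an immersion at the points~$w_j$, and ramification improves the bound. If $\theta_j$ vanishes to order~$e_j$, then \eqref{taylor} gives $n_j\ge e_jk_j$. So \eqref{lower} holds for all $a_j>\alpha_jd_j/e_j$, and the same argument proves
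\[\sum_{j=1}^m\frac{e_j}{\alpha_jd_j}\le\frac r{r-1}\,\rho .\]
\end{remark}

\begin{thebibliography}{99}

\bibitem[Berkovich(1990)]{berkovich}
Berkovich, V.~G. (1990).
\emph{Spectral theory and analytic geometry over non-Archimedean fields}.
Mathematical Surveys and Monographs~33. American Mathematical Society.

\bibitem[Bertrand(1975)]{bertrand75}
Bertrand, D. (1975).
Un th\'eor\`eme de Schneider--Lang sur certains domaines non simplement connexes.
\emph{S\'eminaire Delange--Pisot--Poitou}, 16(2), expos\'e G18.

\bibitem[Bertrand(1977)]{bertrand77}
Bertrand, D. (1977).
A transcendence criterion for meromorphic functions.
In \emph{Transcendence theory: advances and applications}. Academic Press.

\bibitem[Bost(2001)]{bost}
Bost, J.-B. (2001).
Algebraic leaves of algebraic foliations over number fields.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 93:161--221.

\bibitem[Bost and Chambert-Loir(2009)]{bcl}
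Bost, J.-B. and Chambert-Loir, A. (2009).
Analytic curves in algebraic varieties over number fields.
In \emph{Algebra, arithmetic, and geometry: in honor of Yu.~I. Manin, Vol.~I}, Progress in Mathematics~269. Birkh\"auser. arXiv:math/0702593.

\bibitem[Calegari et~al.(2024)]{cdt}
Calegari, F., Dimitrov, V., and Tang, Y. (2024).
The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$.
arXiv:2408.15403.

\bibitem[Gasbarri(2010)]{gasbarri}
Gasbarri, C. (2010).
Analytic subvarieties with many rational points.
\emph{Math. Ann.}, 346:199--243. arXiv:0811.3195.

\bibitem[Guo(2026)]{guo}
Guo, E. (2026).
Quantitativity in the unbounded denominators conjecture.
arXiv:2612.00929.

\bibitem[Herblot(2012)]{herblot}
Herblot, M. (2012).
Algebraic points on meromorphic curves.
arXiv:1204.6336.

\bibitem[Lang(1966)]{lang}
Lang, S. (1966).
\emph{Introduction to transcendental numbers}. Addison-Wesley.

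\bibitem[Perelli and Zannier(1984)]{pz}
Perelli, A. and Zannier, U. (1984).
On recurrent mod~$p$ sequences.
\emph{J. Reine Angew. Math.}, 348:135--146.

\bibitem[Wakabayashi(1987)]{wakabayashi}
Wakabayashi, I. (1987).
Algebraic values of meromorphic functions on Riemann surfaces.
\emph{J. Number Theory}, 25:220--229.

\bibitem[Waldschmidt(2009)]{waldschmidt09}
Waldschmidt, M. (2009).
Auxiliary functions in transcendence proofs.
arXiv:0908.4024.

\bibitem[Waldschmidt(2026)]{waldschmidt26}
Waldschmidt, M. (2026).
An introduction to the strategy of transcendence proofs.
arXiv:2610.39810.

\end{thebibliography}

\end{document}
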